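\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}

\title[The optimal symmetry threshold]{The optimal symmetry threshold for the prescribed $Q$-curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study normal solutions of $(-\Delta)^{n/2}u=Qe^{nu}$ in $\RR^n$, where $Q\ge0$ is radial and otherwise arbitrary. If the total curvature is at most $\frac{n-1}{n}$ times that of the round sphere, we prove that $u$ is radial, and we show that this constant is optimal in every dimension. More generally, the optimal constant for invariance under $O(k)$ is $\frac{k-1}{n}$.
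\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. We study the prescribed $Q$-curvature equation
\begin{equation}\label{eq}
(-\Delta)^{n/2}u=Qe^{nu}\quad\text{in }\RR^n,\qquad \Lambda:=\int_{\RR^n}Qe^{nu}\,dx<\infty,
\end{equation}
where $Q\ge0$ is measurable. It says that the metric $e^{2u}|dx|^2$ has $Q$-curvature $Q$ and total curvature $\Lambda$. For $n=2$ this is the prescribed Gauss curvature equation. It is also the mean field equation for particles with logarithmic attraction in the external potential $-\log Q$ \cite{CLMP,Ki}. In this form it describes equilibria of point vortices and of confined Keller--Segel systems.

Let $\Lambda_1=(n-1)!\,|\Sp^n|$ be the total curvature of the round sphere. A solution is \emph{normal} if, for some constant $c$,
\begin{equation}\label{normal}
u(x)=\frac{2}{\Lambda_1}\int_{\RR^n}\log\frac{1+|y|}{|x-y|}\,Q(y)e^{nu(y)}\,dy+c .
\end{equation}
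We always use the representative of $u$ for which \eqref{normal} holds at every point.

A basic question is whether $u$ must be radial when $Q$ is. The known answers depend on the shape of $Q$:
\begin{itemize}
\item If $Q$ is a positive constant, the normal solutions are spherical metrics and $\Lambda=\Lambda_1$, see \cite{CL,Lin,WX}.
\item If $n=2$ and $Q$ is nonincreasing, symmetry follows from the method of moving planes. Chanillo and Kiessling \cite{CK1,CK2} carried this out under mild growth conditions.
\item If $n=2$ and $\log Q$ is subharmonic, the sphere covering inequality of Gui and Moradifam \cite{GM} gives symmetry under a bound on $\Lambda$.
\item If $Q=|x|^{n\gamma}$, the planar solutions were classified in \cite{PT}, and some are nonradial when $\gamma$ is a positive integer. For higher dimensions see \cite{HMM,AWZ}. Recently Li, Li, Wei and Yang \cite{LLWY} proved symmetry for $n\ge3$ and small $\gamma>0$, and they constructed nonradial solutions for larger $\gamma$.
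\end{itemize}

Here we make no assumption on the shape of $Q$. We ask for the largest number $\Lambda_*$ such that $\Lambda\le\Lambda_*$ forces symmetry for \emph{every} radial $Q\ge0$. For $n\ge 3$ we know of no earlier determination of this number.

We also treat partial symmetries. Let $O(k)$ act on the first $k$ coordinates of $\RR^n$, so that the radial case is $k=n$.

\begin{theorem}\label{main}
Let $2\le k\le n$.
\begin{itemize}
\item[(i)] Symmetry: Let $Q\ge0$ be measurable and $O(k)$-invariant. Every normal solution of \eqref{eq} with
\[
\Lambda\le\frac{k-1}{n}\,\Lambda_1
\]
is $O(k)$-invariant.
\item[(ii)] Optimality: Let $\frac{k-1}{n}\Lambda_1<\Lambda<\Lambda_1$. There is a nonnegative $O(k)$-invariant $Q\in C_c^\infty(\RR^n)$ for which \eqref{eq} has a smooth normal solution, of total curvature $\Lambda$, that is not $O(k)$-invariant.
\end{itemize}
\end{theorem}

Thus $\Lambda_*=\frac{n-1}{n}\Lambda_1$. For example, the threshold for $\Delta^2u=Q(|x|)e^{4u}$ in $\RR^4$ is $12\pi^2$.

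\begin{remark}
Part (i) applies to all normal solutions, whether or not they minimize an energy. No regularity or decay of $Q$ is needed. The proof uses only the weaker condition \eqref{local} below, which allows large $\Lambda$ when the curvature is spread over distant orbits.
\end{remark}

\begin{remark}
Normality is necessary. Let $0\not\equiv Q\in C_c^\infty$ be nonnegative and radial. For any $0<\Lambda<\Lambda_1$, Lemma \ref{exist} gives a normal solution $u$ with curvature $Qe^{nx_1}$. Then $u+x_1$ is a nonradial solution of \eqref{eq}.
\end{remark}

For complete metrics the bound on $\Lambda$ is automatic.

\begin{corollary}\label{complete}
Let $Q\ge0$ be radial and let $u$ be a continuous normal solution of \eqref{eq}. If $e^{2u}|dx|^2$ is complete, then $u$ is radial.
\end{corollary}

The theorem also applies to the mean field equation on the sphere, which we write in integral form.

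\begin{corollary}\label{sphere}
Let $2\le k\le n$ and $0<\beta\le k-1$. Let $K\ge0$ be a bounded function on $\Sp^n\subset\RR^{n+1}$, with positive integral, that is invariant under $O(k)$. Then every continuous solution of
\[
U(p)=-\beta\,\frac{\int_{\Sp^n}\log|p-p'|^2\,K(p')e^{U(p')}\,dp'}{\int_{\Sp^n}K(p')e^{U(p')}\,dp'}+c
\]
is $O(k)$-invariant.
\end{corollary}

\subsection{Strategy of the proof}

The orbits of $O(k)$ are spheres of dimension $d=k-1$. If $Q$ is concentrated on a single orbit, the equation becomes a mean field equation on $\Sp^d$. That equation is conformally invariant exactly when $\Lambda=\frac dn\Lambda_1$, and the hyperbolic Poisson kernels $P_b$, $|b|<1$, are then nonconstant solutions. When $Q$ is a function, the curvature is spread over many orbits and the problem is strictly subcritical. We use the $P_b$ as barriers for it.

The comparison is not pointwise. We say that $q\in[0,1]$ is admissible if, on every orbit, $e^{nu}$ is a positive mixture of the kernels $P_b$ with $|b|=q$. The value $q=1$ is always admissible, and $q=0$ is admissible exactly when $u$ is invariant. The main step shows that any admissible $q>0$ can be decreased.

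This step rests on the fact that a geometric mean of Poisson kernels is a positive mixture of Poisson kernels. The fact follows from the Dirichlet--Feynman integral formula, known in probability as the Markov--Krein or Cifarelli--Regazzini identity \cite{CR}. We combine it with estimates in exponentially weighted Fourier norms, a device familiar from \cite{FT}. A related comparison with the logarithmic kernel appears in the work of Mun and Rosenzweig \cite{MR}, who study minimizers on the circle through the Lebedev--Milin inequality.

Section 2 reduces part (i) to a bootstrap statement. Sections 3, 4 and 5 treat the linear operators, the nonlinearity and the weighted bounds, and Section 6 closes the bootstrap. Part (ii) is proved in Section 7 and the corollaries in Section 8.

\subsection{Notations and conventions}
\begin{itemize}
\item We set $d=k-1$ and write $\sigma$ for the uniform probability measure on a sphere. A function on $\Sp^d$ is identified with the measure having that density with respect to $\sigma$.
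\item $\HH_\ell$ is the space of real spherical harmonics of degree $\ell$ on $\Sp^d$. Its dimension satisfies $N_\ell\le C(1+\ell)^{d-1}$.
\item If $h$ is a function or a measure, $h_\ell$ is its component in $\HH_\ell$, and
\[
a_\ell(h)=\sqrt{N_\ell}\,\|h_\ell\|_{L^2},\qquad \|h\|_{R}=\sum_{\ell\ge0}R^\ell a_\ell(h)\quad(R\ge1).
\]
By the addition theorem, $\|h_\ell\|_{L^\infty}\le a_\ell(h)$, and $a_\ell(\pi)\le N_\ell$ for every probability measure $\pi$.
\item $(\alpha)_\ell=\alpha(\alpha+1)\cdots(\alpha+\ell-1)$.
\item Constants $C$ may depend on the solution and on $q$. They never depend on the orbit or on $\ell$.
\end{itemize}

\section{Bootstrap argument}

\subsection{The problem on one orbit}

For $b\in\RR^k$ with $|b|<1$, let
\[
P_b(\omega)=\Big(\frac{1-|b|^2}{|\omega-b|^2}\Big)^d,\qquad\omega\in\Sp^d .
\]
This is a probability density. For $0\le t\le1$ and $\omega,\eta\in\Sp^d$, set
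\[
L_t(\omega,\eta)=c(t)-\log|\omega-t\eta|^2,\qquad c(t)=\int\log|\omega-t\eta|^2\,d\sigma(\omega).
\]
The kernel $L_t$ has mean zero in each variable. Since $1-t\le|\omega-t\eta|$, we have
\begin{equation}\label{dist}
\tfrac12|\omega-\eta|\le|\omega-t\eta|\le2 .
\end{equation}
Hence $-C\le c(t)\le\log4$ and $L_t\ge-C$.

For a finite measure $\pi$ on $\Sp^d$, define
\[
G_t\pi=\int L_t(\cdot,\eta)\,d\pi(\eta),\qquad \PP_t\pi=\int P_{t\eta}\,d\pi(\eta)\quad(t<1),\qquad\PP_1\pi=\pi .
\]
The equation on a single orbit is
\[
w=\beta G_1\rho,\qquad\rho=\frac{e^w}{\int e^w\,d\sigma}.
\]
By Lemma \ref{factor} below, $d\,G_1P_b-\log P_b$ is constant. So every $\rho=P_b$ is a solution when $\beta=d$. This is the origin of the threshold.

\subsection{Setting up the bootstrap argument}

Let $Q\ge0$ be $O(k)$-invariant and let $u$ be a normal solution. If $\Lambda=0$ then $u$ is constant, so we assume $\Lambda>0$. Put
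\[
v=nu,\qquad d\mu=\frac{n}{\Lambda_1}Qe^{v}\,dy,\qquad\beta=\mu(\RR^n)=\frac{n\Lambda}{\Lambda_1}.
\]
The hypothesis of Theorem \ref{main}(i) reads $\beta\le d$, and \eqref{normal} becomes
\begin{equation}\label{v}
v(x)=\int\log\frac{(1+|y|)^2}{|x-y|^2}\,d\mu(y)+nc .
\end{equation}

The nontrivial orbits are labelled by $X=(0,\infty)\times\RR^{n-k}$. We write $x=(r\omega,z)$ and $y=(s\eta,z')$, with labels $\xi=(r,z)$ and $\zeta=(s,z')$. Define $t=t(\xi,\zeta)\in(0,1]$ by
\[
t+\frac1t=\frac{r^2+s^2+|z-z'|^2}{rs}.
\]
Then $-\log t$ is the distance from $\xi$ to $\zeta$ in the hyperbolic metric $(dr^2+|dz|^2)/r^2$, and
\begin{equation}\label{split}
|x-y|^2=\frac{rs}{t}\,|\omega-t\eta|^2 .
\end{equation}

For fixed $\xi$, the quantity $rs/t$ is comparable to $(1+|y|)^2$. So the mean $\bar v(\xi)$ of $v$ over the orbit $\xi$ is finite, and
\begin{equation}\label{w0}
w_\xi(\omega):=v(r\omega,z)-\bar v(\xi)=\int L_{t(\xi,\zeta)}(\omega,\eta)\,d\mu(y).
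\end{equation}
Let $m$ be the image of $\mu$ on $X$. It is absolutely continuous and has mass $\beta$.

Hyperbolic balls of equal radius have equal volume, and this volume tends to zero with the radius. We can therefore fix $\varepsilon\in(0,1)$ such that the sets $E_\xi=\{\zeta:t(\xi,\zeta)>1-\varepsilon\}$ satisfy
\begin{equation}\label{eps}
m(E_\xi)\le\min\Big(\frac18,\frac\beta2\Big)\qquad\text{for all }\xi\in X .
\end{equation}

\begin{lemma}\label{reduce}
For any $\beta>0$, the densities $\rho_\xi=e^{w_\xi}/\int e^{w_\xi}d\sigma$ are bounded in $L^2(\Sp^d)$ uniformly in $\xi$. The functions $w_\xi$ are continuous and uniformly bounded, and
\begin{equation}\label{w}
w_\xi=\int_XG_{t(\xi,\zeta)}\rho_\zeta\,dm(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
The orbits outside $E_\xi$ give a uniformly bounded contribution to \eqref{w0}. Suppose $\alpha=m(E_\xi)>0$. Since $\alpha\le\frac18$, Jensen's inequality and \eqref{dist} give
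\[
\exp\Big(2\int_{\zeta\in E_\xi}L_t\,d\mu\Big)\le\frac1\alpha\int_{\zeta\in E_\xi}e^{2\alpha L_t}\,d\mu\le\frac C\alpha\int_{\zeta\in E_\xi}|\omega-\eta|^{-1/2}\,d\mu .
\]
Integrating in $\omega$, we get $\|e^{w_\xi}\|_{L^2}\le C$. As $w_\xi$ has mean zero,
\begin{equation}\label{jensen}
\int e^{w_\xi}\,d\sigma\ge1 ,
\end{equation}
and the bound on $\rho_\xi$ follows.

Because $Q$ is constant on each orbit, $d\mu=\rho_\zeta(\eta)\,d\sigma(\eta)\,dm(\zeta)$. This turns \eqref{w0} into \eqref{w}. Finally, $L_t(\omega,\cdot)$ is uniformly bounded in $L^2$, and it is continuous in $\omega$ with values in $L^2$. So the $w_\xi$ are continuous and uniformly bounded.
\end{proof}

From now until the end of Section 6 we assume only that
\begin{equation}\label{local}
\beta_*:=\sup_{\xi\in X}\int_X\Big[1-\Big(\frac{1-t(\xi,\zeta)}{1+t(\xi,\zeta)}\Big)^d\Big]dm(\zeta)<d .
\end{equation}
By \eqref{eps} we have $\beta_*\le\beta-\frac\beta2(\frac\varepsilon2)^d$. Hence \eqref{local} holds whenever $\beta\le d$.

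We call $q\in[0,1]$ \emph{admissible} if for every $\zeta\in X$ there is a probability measure $\pi_\zeta$ on $\Sp^d$ such that
\begin{equation}\label{adm}
\rho_\zeta=\PP_q\pi_\zeta .
\end{equation}

\begin{proposition}\label{boot}
If $q\in(0,1]$ is admissible, then so is some $q'\in(0,q)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}(i), assuming Proposition \ref{boot}]
The value $1$ is admissible, so the infimum $q_*$ of the admissible values is less than $1$. Take admissible $q_j\to q_*$ and fix $\zeta$. The corresponding probability measures converge weakly along a subsequence, and $P_{q_j\eta}(\omega)\to P_{q_*\eta}(\omega)$ uniformly. Thus $q_*$ is admissible, and Proposition \ref{boot} forces $q_*=0$.

Since $P_0=1$, we get $\rho_\zeta=1$ for all $\zeta$. So $u$ is constant on every orbit.
\end{proof}

\section{Linear operators and their spectrum}

We use three standard facts about the unit ball of $\RR^k$ \cite{Ah}. Let $\phi$ be a M\"obius transformation of the ball with $\phi(0)=b$, and let $J$ be its conformal factor. Then:
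\begin{itemize}
\item the image of $\sigma$ under $\phi$ is $P_b\,\sigma$;
\item $|\phi(x)-\phi(y)|^2=J(x)J(y)|x-y|^2$ on the closed ball;
\item for each $\omega$, the function $b\mapsto P_b(\omega)$ is harmonic for the hyperbolic metric.
\end{itemize}

\begin{lemma}\label{factor}
For $t,q\in[0,1]$ we have $G_t=G_1\PP_t$ and $G_t\PP_q=G_q\PP_t$.
\end{lemma}

\begin{proof}
Write $\omega=\phi(\omega')$. Then
\[
\int\log|\omega-\eta|^2P_b(\eta)\,d\sigma(\eta)=\int\log|\phi(\omega')-\phi(\eta')|^2\,d\sigma(\eta')=\log J(\omega')+\text{const}.
\]
Also $\log|\omega-b|^2=\log J(\omega')+\log J(0)$. So for $t<1$ the functions $G_1P_{t\eta}$ and $L_t(\cdot,\eta)$ differ by a constant. Both have mean zero, so they are equal. This proves the first identity.

The second follows because these operators commute with $O(k)$ and therefore act by scalars on each $\HH_\ell$.
\end{proof}

For $\ell\ge1$, let $g_\ell(t)$ be the eigenvalue of $G_t$ on $\HH_\ell$, and put $g_\ell=g_\ell(1)$.

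\begin{lemma}\label{spec}
Each $g_\ell(t)$ is continuous on $[0,1]$, and
\begin{equation}\label{g}
g_\ell=\frac{(d-1)!\,(\ell-1)!}{(\ell+d-1)!},\qquad g_\ell\,t^\ell\le g_\ell(t)\le\min(g_\ell,t^\ell).
\end{equation}
In particular $g_1=1/d$, and $g_\ell$ is decreasing and comparable to $\ell^{-d}$. Moreover, if $|b|\le q<1$, then
\begin{equation}\label{power}
a_\ell\big(|\cdot-b|^{-1/4}\big)\le C(1+\ell)^{d-15/8}q^\ell .
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be smooth on $[-1,1]$. By the Funk--Hecke and Rodrigues formulas \cite{Mu}, the kernel $F(\omega\cdot\eta)$ acts on $\HH_\ell$ with eigenvalue
\begin{equation}\label{FH}
\lambda_\ell[F]=\frac{1}{2^\ell(k/2)_\ell}\int_{\Sp^{d+2\ell}}F^{(\ell)}(y_1)\,d\sigma(y).
\end{equation}
For $F(s)=-\log(1+t^2-2ts)$ with $t<1$, this gives
\[
g_\ell(t)=\frac{(\ell-1)!}{(k/2)_\ell}\,t^\ell M_\ell(t),\qquad M_\ell(t)=\int_{\Sp^{d+2\ell}}|e_1-ty|^{-2\ell}\,d\sigma(y).
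\]
By \eqref{dist} and dominated convergence, both sides are continuous up to $t=1$. A Beta integral and the duplication formula give
\[
M_\ell(1)=4^{-\ell}\,\frac{B(\frac d2,\ell+\frac d2)}{B(\ell+\frac d2,\ell+\frac d2)}=\frac{(d-1)!\,(k/2)_\ell}{(\ell+d-1)!},
\]
which is the formula for $g_\ell$.

Since $d\ge1$, the function $|x|^{-2\ell}$ is superharmonic in $\RR^{d+2\ell+1}$. Its spherical means are therefore nonincreasing, so $M_\ell(1)\le M_\ell(t)\le1$. This yields $g_\ell t^\ell\le g_\ell(t)\le t^\ell$. The bound $g_\ell(t)\le g_\ell$ follows from Lemma \ref{factor}, because $\PP_t$ is a symmetric Markov operator.

Finally, take $F(s)=(1+|b|^2-2|b|s)^{-1/8}$. From \eqref{FH} and $(k/2)_\ell\ge\ell!$ we get
\[
0\le\lambda_\ell[F]\le\frac{(1/8)_\ell}{\ell!}\,q^\ell(1-q)^{-1/4}M_\ell(|b|)\le C(1+\ell)^{-7/8}q^\ell .
\]
The left side of \eqref{power} equals $N_\ell\lambda_\ell[F]$, which completes the proof.
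\end{proof}

Equations \eqref{w} and \eqref{g} give the smoothing estimate
\begin{equation}\label{smooth}
a_0(w_\xi)=0,\qquad a_\ell(w_\xi)\le g_\ell\int_Xa_\ell(\rho_\zeta)\,dm(\zeta)\quad(\ell\ge1).
\end{equation}

Now let $q>0$ be admissible. The eigenvalues $g_\ell(q)/g_\ell$ of $\PP_q$ are positive. So $\pi_\zeta$ is determined by $\rho_\zeta$ and depends measurably on $\zeta$. By \eqref{w} and Lemma \ref{factor},
\begin{equation}\label{nu}
w_\xi=G_q\nu_\xi,\qquad\nu_\xi=\int_X\PP_{t(\xi,\zeta)}\pi_\zeta\,dm(\zeta).
\end{equation}
Here $t(\xi,\zeta)<1$ for $m$-almost every $\zeta$, so $\nu_\xi$ is a function with integral $\beta$. Since $P_{t\eta}\ge(\frac{1-t}{1+t})^d$, it satisfies
\begin{equation}\label{slack}
\nu_\xi\ge\beta-\beta_* .
\end{equation}

\section{Mixtures of Poisson kernels}

\begin{lemma}\label{mix}
Let $0<q<1$ and $\alpha>0$. Let $\nu\ge0$ be a measure on $\Sp^d$ of mass at most $\alpha$. There is a measure $\lambda\ge0$ on $\{|b|\le q\}$, of mass at most $4^\alpha$, such that
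\[
e^{G_q\nu(\omega)}=\int|\omega-b|^{-2\alpha}\,d\lambda(b)\qquad\text{for all }\omega\in\Sp^d .
\]
\end{lemma}

\begin{proof}
Since $G_q\sigma=0$, we may add a multiple of $\sigma$ to $\nu$ and assume that its mass is exactly $\alpha$.

Let $c_i>0$ and $\alpha_i>0$ with $\sum\alpha_i=\alpha$. Multiply the identities
\[
\Gamma(\alpha_i)c_i^{-\alpha_i}=\int_0^\infty e^{-c_i\tau_i}\tau_i^{\alpha_i-1}d\tau_i
\]
and integrate out the variable $\sum\tau_i$. This gives
\begin{equation}\label{dir}
\prod_ic_i^{-\alpha_i}=\int\Big(\sum_is_ic_i\Big)^{-\alpha}dD(s),
\end{equation}
where $D$ is the probability measure on the simplex $\{s_i\ge0,\ \sum s_i=1\}$ with density proportional to $\prod s_i^{\alpha_i-1}$.

First suppose $\nu=\sum\alpha_i\delta_{\eta_i}$, and apply \eqref{dir} with $c_i=1+q^2-2q\,\omega\cdot\eta_i$. We obtain
\begin{equation}\label{MK}
\exp\Big(-\int\log|\omega-q\eta|^2\,d\nu(\eta)\Big)=\int_{|y|\le1}(1+q^2-2q\,\omega\cdot y)^{-\alpha}\,d\kappa(y).
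\end{equation}
Here $\kappa$ is the image of $D$ under $s\mapsto\sum s_i\eta_i$. It is a probability measure and does not depend on $\omega$.

Both integrands in \eqref{MK} are continuous, since $q<1$. Approximating $\nu$ weakly by atomic measures and passing to a weak limit of the measures $\kappa$, we get \eqref{MK} for every $\nu$.

For $|y|\le1$ there is a unique $b$ with $|b|\le q$ and $\frac{b}{1+|b|^2}=\frac{qy}{1+q^2}$. For this $b$,
\[
(1+q^2-2q\,\omega\cdot y)^{-\alpha}=\Big(\frac{1+|b|^2}{1+q^2}\Big)^\alpha|\omega-b|^{-2\alpha},
\]
and the prefactor is at most $1$. It remains to multiply \eqref{MK} by $e^{\alpha c(q)}\le4^\alpha$.
\end{proof}

\begin{proposition}\label{cone}
Let $0<q<1$ and let $\nu\ge0$ have mass at most $d$. Then
\[
\frac{e^{G_q\nu}}{\int e^{G_q\nu}\,d\sigma}=\PP_q\pi
\]
for some probability measure $\pi$.
\end{proposition}

\begin{proof}
The functions $\PP_q\pi$, with $\pi$ a probability measure, form a compact convex subset $\mathcal C$ of $C(\Sp^d)$. It contains $P_b$ when $|b|=q$.

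It also contains $P_b$ when $|b|<q$. Indeed, $b\mapsto P_b(\omega)$ is hyperbolically harmonic. So $P_b(\omega)$ is the average of $P_{q\eta}(\omega)$ against the harmonic measure of the ball of radius $q$ at $b$, and that measure does not depend on $\omega$.

By Lemma \ref{mix} with $\alpha=d$, the normalized exponential is an average of kernels $P_b$ with $|b|\le q$. Hence it belongs to $\mathcal C$.
\end{proof}

\section{Bounds on the potential $w_\xi$}

We need two product estimates, both consequences of Lemma \ref{algebra} in the appendix.

First, let $(\theta_\ell)$ be nondecreasing, with $\theta_0=1$ and $\theta_{i+j}\le\theta_i\theta_j$. Then the norm $\sum\theta_\ell a_\ell(h)$ is submultiplicative, and therefore
\begin{equation}\label{exp}
\sum_\ell\theta_\ell\,a_\ell(e^h)\le\exp\Big(\sum_\ell\theta_\ell\,a_\ell(h)\Big).
\end{equation}

Second, set $[h]_R=\sum_\ell R^\ell(1+\ell)^{-d}a_\ell(h)$. If $|i-j|\le\ell\le i+j$, then $1+j\le(1+i)(1+\ell)$, and so
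\[
R^\ell(1+\ell)^{-d}\le R^i(1+i)^d\cdot R^j(1+j)^{-d}.
\]
It follows that for $R_1>R\ge1$,
\begin{equation}\label{module}
[FH]_R\le C(R,R_1)\,\|F\|_{R_1}[H]_R .
\end{equation}

\begin{proposition}\label{gain}
If $q\in(0,1]$ is admissible, then $\sup_\xi\|w_\xi\|_{1/q}<\infty$.
\end{proposition}

\begin{proof}
Let $q=1$. By \eqref{smooth} and the Cauchy--Schwarz inequality,
\[
\sum_\ell a_\ell(w_\xi)\le\beta\Big(\sum_{\ell\ge1}g_\ell^2N_\ell\Big)^{1/2}\sup_\zeta\|\rho_\zeta\|_{L^2}.
\]
This is finite by Lemmas \ref{reduce} and \ref{spec}.

Now let $q<1$. Write $w_\xi=w'_\xi+w''_\xi$, where $w'_\xi$ is the contribution of $E_\xi$ to \eqref{w}.

\emph{The distant orbits.} By \eqref{adm} and \eqref{g},
\[
a_\ell(\rho_\zeta)\le N_\ell\,\frac{g_\ell(q)}{g_\ell}\le C\ell^{2d}q^\ell\qquad(\ell\ge1).
\]
Outside $E_\xi$ we have $g_\ell(t)\le(1-\varepsilon)^\ell$, so $a_\ell(w''_\xi)\le C\ell^{2d}q^\ell(1-\varepsilon)^\ell$. With $R_1=(1+\varepsilon)/q$, this gives $\|w''_\xi\|_{R_1}\le C$. By \eqref{exp}, $\|e^{w''_\xi}\|_{R_1}\le C$.

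\emph{The nearby orbits.} As in \eqref{nu}, $w'_\xi=G_q\nu'_\xi$, where $\nu'_\xi\ge0$ has mass $m(E_\xi)\le\frac18$. Lemma \ref{mix} with $\alpha=\frac18$ and the estimate \eqref{power} give
\[
a_\ell(e^{w'_\xi})\le C(1+\ell)^{d-15/8}q^\ell .
\]
Hence $[e^{w'_\xi}]_{1/q}\le C$.

By \eqref{module} and \eqref{jensen}, these two bounds give $[\rho_\xi]_{1/q}\le C$ for all $\xi$. Since $g_\ell\le C(1+\ell)^{-d}$, the result follows from \eqref{smooth}.
\end{proof}

\begin{proposition}\label{open}
If $R\ge1$ and $\sup_\xi\|w_\xi\|_R<\infty$, then the same holds for some $R'>R$.
\end{proposition}

\begin{proof}
Let $A=\sup_\xi\|w_\xi\|_R$. For an integer $N\ge1$ and $\tau\ge0$, set
\[
\theta_\ell=R^\ell e^{\tau\min(\ell,N)},\qquad Y_N(\tau)=\sup_\xi\sum_\ell\theta_\ell\,a_\ell(w_\xi).
\]
For $\tau\le\tau'$ we have $Y_N(\tau)\le Y_N(\tau')\le e^{N(\tau'-\tau)}Y_N(\tau)$. So $Y_N$ is finite and continuous, with $Y_N(0)=A$.

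Split the sum at an integer $L\ge1$. For $\ell>L$ use \eqref{smooth}, \eqref{jensen} and \eqref{exp}. This gives
\[
Y_N(\tau)\le e^{\tau L}A+\beta g_Le^{Y_N(\tau)}.
\]
Choose $L$ with $\beta g_Le^{2A+2}\le1$, and let $\tau_0=(\log2)/L$. On $[0,\tau_0]$, the bound $Y_N\le2A+2$ then implies $Y_N\le2A+1$. By continuity, $Y_N(\tau_0)\le2A+1$.

As $\tau_0$ does not depend on $N$, we may let $N\to\infty$ and take $R'=Re^{\tau_0}$.
\end{proof}

\section{Closing the bootstrap}

\begin{proof}[Proof of Proposition \ref{boot}]
By Propositions \ref{gain} and \ref{open}, there is $R>1/q$ such that $a_\ell(w_\xi)\le CR^{-\ell}$. Fix $q_1\in(1/R,q)$. For $s\in[q_1,q]$ define
\[
h^s_\xi=d+\sum_{\ell\ge1}\frac{(w_\xi)_\ell}{g_\ell(s)} .
\]
By \eqref{g}, the $\ell$-th term is bounded by $C\ell^d(Rq_1)^{-\ell}$. So the series converges uniformly in $(\xi,\omega,s)$, and
\begin{equation}\label{h}
\int h^s_\xi\,d\sigma=d,\qquad w_\xi=G_sh^s_\xi .
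\end{equation}
Since each $g_\ell(s)$ is continuous, $h^s_\xi\to h^q_\xi$ as $s\uparrow q$, uniformly in $(\xi,\omega)$.

By \eqref{nu}, the functions $h^q_\xi$ and $\nu_\xi+d-\beta$ have the same components in every $\HH_\ell$. They are therefore equal, and \eqref{slack} and \eqref{local} give
\[
h^q_\xi\ge d-\beta_*>0 .
\]
Hence there is $q'\in(q_1,q)$ such that $h^{q'}_\xi\ge0$ for all $\xi$. By \eqref{h} and Proposition \ref{cone}, $q'$ is admissible.
\end{proof}

This completes the proof of Theorem \ref{main}(i).

\section{Construction of nonsymmetric solutions}

We minimize a free energy, as in \cite{CLMP,Ki}. Let $0\not\equiv Q\in C_c^\infty(\RR^n)$ be nonnegative and let $\beta=n\Lambda/\Lambda_1\in(0,n)$. For probability densities $f$ that vanish where $Q$ does, set
\[
H(f)=\int f\log\frac fQ\,dx,\qquad\mathcal F(f)=H(f)+\beta\iint\log|x-y|\,f(x)f(y)\,dx\,dy .
\]

\begin{lemma}\label{exist}
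The functional $\mathcal F$ has a minimizer $f$ on $\{H<\infty\}$. There is a smooth normal solution $u$ of \eqref{eq} with $Qe^{nu}=\Lambda f$.
\end{lemma}

\begin{proof}
The logarithmic Hardy--Littlewood--Sobolev inequality \cite{CaLo,Be} states that
\[
\int f\log f\,dx+n\iint\log|x-y|\,f(x)f(y)\,dx\,dy\ge-C_n
\]
for compactly supported probability densities of finite entropy. Hence
\[
\mathcal F(f)\ge\Big(1-\frac\beta n\Big)\int f\log f\,dx-C .
\]
A minimizing sequence thus has bounded entropy, and a subsequence converges weakly in $L^1$. The term $H$ is weakly lower semicontinuous.

For the interaction term, Young's inequality gives, for $0<\delta<1$,
\begin{equation}\label{young}
\int_{B_\delta(x)}f(y)\log\frac1{|x-y|}\,dy\le\int_{B_\delta(x)}f\log_+f\,dy+C\delta^{n-1}.
\end{equation}
So the region $|x-y|<\delta$ contributes at most
\[
\sup_y\int_{B_\delta(y)}f\,dx\ \int f\log_+f\,dx+C\delta^{n-1}
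\]
in absolute value. This tends to zero with $\delta$, uniformly along the sequence. The interaction term therefore converges, and a minimizer $f$ exists.

Let $v=-2\beta\log|\cdot|*f$. By \eqref{young}, $v$ is locally bounded. Compare $f$ with $(1-s)f+s\tilde f$, use the convexity of $H$, and let $s\downarrow0$. This shows that $f$ minimizes $H(\tilde f)-\int v\tilde f$. Hence $f=Qe^v/Z$, with $Z=\int Qe^v$.

In particular $f$ is bounded, so $v\in C^1$. Iterating, $v$ is smooth. We take $nu=v+\log(\Lambda/Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Here $d<\beta<n$. Fix $t_0\in(d/\beta,1)$. Take an $O(k)$-invariant $Q$ as above, supported so close to one nontrivial orbit that $t(\xi,\zeta)\ge t_0$ for any two orbits in its support. Let $f$ and $u$ be given by Lemma \ref{exist}.

Suppose that $u$, and hence $f$, is invariant. Let $\bar m$ be the image of $f\,dx$ on $X$, and put $f_s=(1+s\omega_1)f$ for small $s$. Using \eqref{split} and $\int\omega_1^2\,d\sigma=1/k$, we find
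\[
\mathcal F(f_s)-\mathcal F(f)=\int(1+s\omega_1)\log(1+s\omega_1)\,d\sigma-\frac{\beta s^2}{2k}\iint g_1(t(\xi,\zeta))\,d\bar m(\xi)\,d\bar m(\zeta).
\]
By \eqref{g}, $g_1(t)\ge t_0/d$ on the support. So the right side is at most
\[
\frac{s^2}{2k}\Big(1-\frac{\beta t_0}{d}\Big)+O(|s|^3),
\]
which is negative for small $s\ne0$. This contradicts the minimality of $f$.
\end{proof}

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{complete}]
Take $k=n$, so that $rs/t=\max(r,s)^2$. We may assume $\beta>0$. By \eqref{v},
\[
\bar v(r)=\int\log\frac{(1+s)^2}{\max(r,s)^2}\,dm(s)+O(1).
\]
For $r\ge1$ the integrand lies between $-2\log r$ and $\log4$. Dominated convergence gives $\bar v(r)/\log r\to-2\beta$ as $r\to\infty$.

By Lemma \ref{reduce}, $v-\bar v$ is bounded. Hence $e^{u(x)}=|x|^{-2\beta/n+o(1)}$ at infinity. In a complete metric every ray has infinite length, so $\beta\le n/2\le n-1$. Theorem \ref{main}(i) now applies.
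\end{proof}

The bound $\beta\le n/2$ used here is the Cohn-Vossen inequality for normal metrics, see \cite{CQY} for $n=4$.

\begin{proof}[Proof of Corollary \ref{sphere}]
Use stereographic projection from $e_{n+1}$, which commutes with $O(k)$. In these coordinates
\[
|p-p'|^2=\frac{4|x-y|^2}{(1+|x|^2)(1+|y|^2)},\qquad dp'=\frac{2^n\,dy}{(1+|y|^2)^n}.
\]
Define $u$ by $nu=U-\beta\log(1+|x|^2)$. Then $u$ satisfies \eqref{normal} with $\Lambda=\beta\Lambda_1/n$, where $Q$ is a positive multiple of $K\,(1+|x|^2)^{\beta-n}$. Theorem \ref{main}(i) gives the result.
\end{proof}

\section{Appendix}

The next lemma expresses the multiplicativity of the Fourier algebra of $O(k)$ \cite{Ey}. We give a direct proof.

\begin{lemma}\label{algebra}
Let $F\in\HH_i$ and $H\in\HH_j$. Then $(FH)_\ell=0$ unless $|i-j|\le\ell\le i+j$, and
\[
\sum_\ell a_\ell(FH)\le a_i(F)\,a_j(H).
\]
\end{lemma}

\begin{proof}
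A spherical harmonic is orthogonal to all polynomials of lower degree. So the integral of a product of three harmonics vanishes when one degree exceeds the sum of the other two. This proves the first claim.

Let $S:\HH_i\otimes\HH_j\to L^2(\Sp^d)$ be the multiplication map, and let $S_\ell$ be $S$ followed by the projection on $\HH_\ell$. These maps commute with $O(k)$, and the $\HH_\ell$ are irreducible and pairwise inequivalent. By Schur's lemma,
\[
S_\ell S_{\ell'}^*=0\quad(\ell\ne\ell'),\qquad S_\ell S_\ell^*=c_\ell\,\mathrm{Id},\quad c_\ell\ge0 .
\]
Thus the ranges of the $S_\ell^*$ are mutually orthogonal. If $T_\ell$ is the projection of $T=F\otimes H$ on the range of $S_\ell^*$, then $\|S_\ell T\|_{L^2}=\sqrt{c_\ell}\,\|T_\ell\|$.

Let $(Y_p)$ and $(Y'_{p'})$ be orthonormal bases of $\HH_i$ and $\HH_j$. By the addition theorem,
\[
\sum_\ell N_\ell c_\ell=\operatorname{tr}(SS^*)=\sum_{p,p'}\int Y_p^2\,Y_{p'}'^{\,2}\,d\sigma=N_iN_j .
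\]
The Cauchy--Schwarz inequality now gives
\[
\sum_\ell a_\ell(FH)=\sum_\ell\sqrt{N_\ell c_\ell}\,\|T_\ell\|\le\sqrt{N_iN_j}\,\|F\|_{L^2}\|H\|_{L^2}. \qedhere
\]
\end{proof}

\end{document}
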